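\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Free boundary problems without uniform ellipticity]{Optimal regularity in unconstrained free boundary problems without uniform ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
$$
\left\{
\begin{array}{ll}
F(D^2u)=0 & \text{a.e. in }B_1\cap\Omega,\\
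|D^2u|\le K & \text{a.e. in }B_1\setminus\Omega,
\end{array}
\right.
$$
with $F$ concave and $\Omega$ unknown. Figalli and Shahgholian proved an interior $C^{1,1}$ estimate when $F$ is uniformly elliptic. For rotation invariant operators, suitably normalized, we show that the estimate holds for all $K$ if and only if $F$ is unbounded along the positive rank-one rays. For general operators a logarithmic rate of growth along these rays, such as $(\log t)^{2+\e}$, is enough.

We also prove that the largest eigenvalue of $D^2u$ is continuous above an explicit threshold, which is optimal for every $F$ and $K$. The method gives in addition a maximum principle for the Hessian, valid for all concave degenerate elliptic operators, and a Pogorelov type theorem which covers the Monge-Amp\`ere and $k$-Hessian operators.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
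In problems of obstacle type, a bound on the Hessian is the first step towards the analysis of the free boundary. For $\Delta u=f\chi_{\{u\ne0\}}$ this bound was obtained by Andersson, Lindgren and Shahgholian \cite{ALS} under minimal assumptions on $f$. Figalli and Shahgholian \cite{FS} then showed that very little of the structure of the obstacle problem is needed. If $G$ is uniformly elliptic and convex or concave, and $u\in W^{2,n}(B_1)$ satisfies
\begin{equation}\label{eq:FS}
G(D^2u)=1\ \text{ a.e. in }B_1\cap\Omega,\qquad |D^2u|\le K\ \text{ a.e. in }B_1\setminus\Omega
\end{equation}
for some open set $\Omega$, then $u\in C^{1,1}(B_{1/2})$. This was extended to parabolic equations in \cite{FS2}, and to operators with H\"older dependence on $(x,u,\nabla u)$ by Indrei and Minne \cite{IM}.

These proofs use BMO and $W^{2,p}$ estimates to show that the complement of $\Omega$ decays in measure wherever the averaged Hessian is large. They need uniform ellipticity at each step, and they do not identify how large the Hessian can be near the free boundary.

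Here we address both points by a different method. We regard \eqref{eq:FS} as an equation that holds only where the Hessian is large. This is in the spirit of the work of Imbert and Silvestre \cite{IS} on large gradients; H\"older estimates in the Hessian setting appear in \cite{AV}. We then compare $u$, along segments, with solutions of an ordinary differential equation. This develops the concavity maximum principle of Korevaar \cite{Ko} and the envelope method of Alvarez, Lasry and Lions \cite{ALL}, and it allows us to carry Bernstein's method across the unknown set. Our continuity theorem is a second order analogue of the results of Santambrogio-Vespri \cite{SV} and Colombo-Figalli \cite{CF} on very degenerate equations in divergence form.

For smooth solutions of Hessian equations with no free boundary, estimates of Pogorelov type are well known; see Chou-Wang \cite{CW}, Sheng-Urbas-Wang \cite{SUW} and Chu-Dinew \cite{CD}. The computation in Section~\ref{sect:Pog} follows \cite{CW,SUW}, combined with the use of subsolutions due to Guan \cite{Gu} and Sz\'ekelyhidi \cite{Sz}. Our contribution there is to make it applicable to the free boundary problem.

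\subsection{Setting of the problem}
Let $n\ge2$. The eigenvalues of a symmetric matrix $M$ are $\la_1(M)\ge\dots\ge\la_n(M)$, its operator norm is $|M|$, and $e$ always denotes a unit vector. Throughout the paper $F$ is a real function on symmetric matrices such that:
\begin{enumerate}
\item[(H0)] $F(M+tI)=F(M)+t$ for all $t\in\R$.
\item[(H1)] $F(M)\le F(N)$ whenever $M\le N$.
\item[(H2)] $F$ is concave.
\end{enumerate}
We call $F$ \emph{uniformly elliptic} if, for some $\nu>0$, $F(M+N)\ge F(M)+\nu\tr N$ for all $M$ and all $N\ge0$. We call it \emph{rotation invariant} if it depends only on the eigenvalues.

Condition (H0) is only a normalization. Let $\mathcal F$ be a nonempty, proper, closed convex set of matrices which is stable under addition of nonnegative matrices. Then $F(M):=\max\{t:M-tI\in\mathcal F\}$ satisfies (H0)-(H2), and $\{F=0\}=\p\mathcal F$. For \eqref{eq:FS} with $G$ concave we take $\mathcal F=\{G\ge1\}$. If $G$ is convex we replace $u$ by $-u$ and take $\mathcal F=\{M:G(-M)\le1\}$. In both cases $F$ inherits uniform ellipticity from $G$.

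Let $D\subset\R^n$ be bounded and open, $\Omega$ measurable, and $\K$ a compact set of matrices. We study functions $u\in W^{2,n}_{\rm loc}(D)$ satisfying
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
F(D^2u)=0 & \text{a.e. in }D\cap\Omega,\\
D^2u\in\K & \text{a.e. in }D\setminus\Omega.
\end{array}
\right.
\end{equation}
The role of the ellipticity constants is taken by two quantities with values in $[0,\infty]$. The first is the convex nondecreasing function
$$
T(s):=\inf\{t\ge0:\ F(t\,e\otimes e)\ge s\ \text{ for all }e\}.
$$
By compactness, $T$ is finite everywhere if and only if $F(t\,e\otimes e)\to\infty$ as $t\to\infty$, for each $e$. If $F$ is uniformly elliptic then $T(s)\le(s-F(0))_+/\nu$.

The second is the \emph{threshold} $\kappa(F,\K)$. It is the least $\kappa\ge0$ such that $N\le\kappa I$ in each of the following cases:
$$
N\in\K;\qquad\qquad F(N)<0\ \text{ and }\ N\ge M\text{ for some }M\in\K.
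$$
If $N\ge-KI$, then $N\ge-KI+(\la_1(N)+K)\,e\otimes e$ for a suitable $e$. It follows that
\begin{equation}\label{eq:kappa}
\kappa(F,\K)=\max\{K,\ T(K)-K\}\qquad\text{when }\K=\{|M|\le K\}.
\end{equation}
For the equation $\Delta u=1$ this number is $(n-1)K+1$.

Our results hold in a larger class, which requires no Sobolev regularity. Given $u\in C(D)$, an \emph{upper matrix} of $u$ is a limit of matrices $D^2\varphi_j(x_j)$, where $\varphi_j\in C^2$ and $u-\varphi_j$ has a local maximum at $x_j$. \emph{Lower matrices} are defined in the same way with local minima. For $0\le\kappa<\infty$ we say that $u$ is
\begin{enumerate}
\item[-] a \emph{$\kappa$-subsolution} if $F(X)\ge0$ for all upper matrices with $\la_1(X)>\kappa$;
\item[-] a \emph{$\kappa$-supersolution} if $F(Y)\le0$ for all lower matrices with $\la_1(Y)>\kappa$;
\item[-] a \emph{$\kappa$-solution} if it is both.
\end{enumerate}
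By Lemma~\ref{lem:basic} below, \emph{every solution of \eqref{eq:main} is a $\kappa$-solution with $\kappa=\kappa(F,\K)$}, provided this number is finite. By \eqref{eq:kappa}, it is finite for all $\K$ when $T$ is finite.

\subsection{Main results}
Our main result removes uniform ellipticity from the theorem of Figalli and Shahgholian.

\begin{theorem}[Interior $C^{1,1}$ regularity]\label{thm:C11}
Assume that $T(s)<\infty$ for all $s$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $F$ is rotation invariant;
\item[(b)] $\displaystyle\int_1^\infty s^{-3/2}\log(1+T(s))\,ds<\infty$.
\end{enumerate}
Then every bounded $\kappa$-solution in $B_1$, and in particular every $W^{2,n}(B_1)$ solution of \eqref{eq:main}, is locally $C^{1,1}$ and satisfies
$$
|D^2u|\le C\bigl(F,\kappa,\|u\|_{L^\infty(B_1)}\bigr)\qquad\text{a.e. in }B_{1/2}.
$$
Conversely, let $F$ be any operator with $T(s)=\infty$ for some $s$. Then, for some $\K=\{|M|\le K\}$, there is a family of $C^{1,1}$ solutions of \eqref{eq:main}, with $\Omega$ open, which is bounded in $C^1(B_1)$ and unbounded in $C^{1,1}(B_{1/2})$.
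\end{theorem}

For rotation invariant operators this is a complete characterization. The theorem of \cite{FS} corresponds to linear growth of $T$, while (b) allows $T(s)=\exp(s^\gamma)$ for any $\gamma<1/2$. As examples, let $\phi:\R\to\R$ be concave, increasing and Lipschitz, with $\phi(+\infty)=+\infty$. Case (a) covers $\la_n(D^2u)+\phi(\Delta u)=0$, however slowly $\phi$ grows. Case (b) covers $\sum_i\phi(u_{ii})=0$ if $\phi(t)\ge(\log t)^{2+\e}$ for large $t$.

The next theorem strengthens the conclusion of \cite{FS}, also for uniformly elliptic operators.

\begin{theorem}[Continuity above the threshold]\label{thm:cont}
Under the assumptions of the first part of Theorem~\ref{thm:C11}, the function $\max\{\la_1(D^2u),\kappa\}$ has a continuous representative in $B_1$. On the open set where it exceeds $\kappa$, $u$ is a classical solution of $F(D^2u)=0$. If $F$ is uniformly elliptic, then moreover
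\begin{equation}\label{eq:explicit}
D^2u\le\Bigl(\kappa+\frac{40}{\sqrt\nu}\,\|\nabla u\|_{L^\infty(B_1)}\Bigr)I\qquad\text{in }B_{1/2}.
\end{equation}
For every $F$ as in that theorem and every $K>0$, the continuity statement fails for some solution of \eqref{eq:main} with $\K=\{|M|\le K\}$ if the number \eqref{eq:kappa} is replaced by a smaller one.
\end{theorem}

In particular, suppose that every neighborhood of $x^0$ meets the complement of $\Omega$ in positive measure. Then the essential upper limit of $\la_1(D^2u)$ at $x^0$ is at most $\kappa(F,\K)$, whatever the size of $u$.

When $T$ is not finite, $\kappa(F,\K)$ can still be finite for many sets $\K$. The following theorem makes no assumption on $T$.

\begin{theorem}[Arbitrary degeneracy]\label{thm:deg}
Let $u$ be a $\kappa$-solution in $D$.
\begin{enumerate}
\item[(i)] If $m\ge\kappa$ and $D^2u\le mI$ in the sense of distributions outside a compact subset of $D$, then $D^2u\le mI$ in $D$.
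\item[(ii)] Assume that $F$ is rotation invariant and $D$ is convex. Let $U\Subset D$ be open, and let $w\in C^2(\overline U)$ and $\tau\ge0$ satisfy
$$
w\le u\ \text{ on }\p U,\qquad F(D^2w+\tau\,e\otimes e)\ge0\ \text{ in $U$ for all }e.
$$
Then $u$ is locally $C^{1,1}$ in $U\cap\{u<w\}$. If $u$ is bounded and $\sigma>0$, then $|D^2u|\le C$ a.e. in $U\cap\{w-u>\sigma\}$, where $C$ depends only on $F,\kappa,\tau,\sigma,U,D$, $\|u\|_{L^\infty}$ and $\|w\|_{C^1}$.
\end{enumerate}
\end{theorem}

The condition on $w$ is a version of the $\mathcal C$-subsolution condition of \cite{Sz}. Rotation invariance cannot be dropped from (ii); see Remark~\ref{rem:ex}. To give an application, let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues and $\Gamma_k:=\{\sigma_1>0,\dots,\sigma_k>0\}$.

\begin{corollary}\label{cor:sigma}
Let $D$ be convex, $\K\subset\Gamma_k$ compact, and $u\in W^{2,n}_{\rm loc}(D)$. Assume that $D^2u\in\Gamma_k$ and $\sigma_k(D^2u)=1$ a.e. in $D\cap\Omega$, and that $D^2u\in\K$ a.e. in $D\setminus\Omega$. If $U\Subset D$ is open, $\ell$ is affine and $u\ge\ell$ on $\p U$, then $u$ is locally $C^{1,1}$ in $U\cap\{u<\ell\}$. In particular, for $k=n$, strictly convex solutions are locally $C^{1,1}$ in $D$.
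\end{corollary}

\begin{remark}
Theorem~\ref{thm:C11} leaves one case undecided: operators which are not rotation invariant and for which $T$ is finite but grows too fast for (b). We do not know whether the estimate can fail there.
\end{remark}

In Section~\ref{sect:chord} we develop the comparison along segments and prove Theorem~\ref{thm:deg}(i). Section~\ref{sect:cont} contains the continuity theorem for uniformly elliptic operators. We use it in Section~\ref{sect:approx} to approximate any $\kappa$-solution by functions which are smooth where their Hessian is large. Rotation invariant operators are treated in Section~\ref{sect:rot}, and the proofs of Theorems~\ref{thm:C11} and~\ref{thm:cont} are completed in Section~\ref{sect:final}.

\section{Comparison along segments}\label{sect:chord}

\subsection{Technical preliminaries}
We shall use the following standard facts \cite{CC,CIL}. A matrix larger than an upper matrix is an upper matrix, and a matrix smaller than a lower matrix is a lower matrix. The Hessian at a point of twice differentiability is both. The class of $\kappa$-solutions is preserved by locally uniform limits, by addition of affine functions, and by the rescalings $r^{-2}u(x^0+rx)$. A continuous infimum of $\kappa$-supersolutions is a $\kappa$-supersolution.

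We write $u^\delta$ and $u_\delta$ for the sup- and inf-convolutions with kernel $|x-y|^2/(2\delta)$, always on a relatively compact subset and with $\delta$ small. Upper matrices of $u^\delta$ are upper matrices of $u$, and lower matrices of $u_\delta$ are lower matrices of $u$.

By (H0)-(H1), $F$ is $1$-Lipschitz. If an affine function $M\mapsto\tr(aM)+c$ lies above $F$, then
\begin{equation}\label{eq:support}
a\ge0,\qquad\tr a=1,\qquad c\ge F(0),\qquad T(c+1)\,a\ge I\ \text{ if }T(c+1)<\infty.
\end{equation}
The last inequality follows by taking $M=T(c+1)\,e\otimes e$. We denote by $\A$ the set of all supergradients $a$ of $F$. In the uniformly elliptic case $a\ge\nu I$ for $a\in\A$.

We shall often assume that
\begin{equation}\label{eq:l0}
F(M)\le\ell_0(M):=\tr(a_0M)+c_0\quad\text{for all $M$, with }a_0>0.
\end{equation}
By \eqref{eq:support} this holds if $T$ is finite. If $F$ is rotation invariant it holds with $\ell_0(M)=\frac1n\tr M+F(0)$, by concavity and averaging over rotations.

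\begin{lemma}\label{lem:basic}
{\rm (i)} If $\kappa=\kappa(F,\K)<\infty$, every solution of \eqref{eq:main} is a $\kappa$-solution.

{\rm (ii)} Assume \eqref{eq:l0} and let $u$ be a $\kappa$-solution. Then every upper matrix satisfies $F(X)\ge0$ or $|X|\le C$, and $-C\le F(D^2u)\le C$ in the viscosity sense, with $C=C(F,\kappa)$. If $D^2u\le mI$ in an open set, then $|D^2u|\le C(F,\kappa,m)$ there.
\end{lemma}

\begin{proof}
(i) Let $u-\varphi$ have a local maximum at $x$, and set $X=D^2\varphi(x)$. By Bony's maximum principle in $W^{2,n}$ \cite{Li}, there are points $x_j\to x$, outside any given null set, with $D^2u(x_j)\le X+o(1)I$. Hence $F(X)\ge0$, or $X\ge M$ for some $M\in\K$. In the second case $\la_1(X)>\kappa$ forces $F(X)\ge0$, by the definition of $\kappa$.

At a local minimum we get $D^2u(x_j)\ge X-o(1)I$. If $\la_1(X)>\kappa$, then $D^2u(x_j)\notin\K$ for large $j$, so $F(X)\le0$.

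(ii) Let $X$ be an upper matrix with $\la_1(X)\le\kappa$. Let $N$ be obtained from $X$ by raising its first eigenvalue to $\kappa+1$. Then $N$ is an upper matrix and $\la_n(N)=\la_n(X)$, so
$$
0\le F(N)\le\ell_0(N)\le\kappa+1+c_0-\la_n(a_0)\bigl(\kappa+1-\la_n(X)\bigr).
$$
Thus $|X|\le C$. A lower matrix satisfies $F(Y)\le0$ or $Y\le\kappa I$, so the viscosity inequalities follow. In particular $\ell_0(D^2u)\ge-C$ in the viscosity sense, hence in the sense of distributions. This gives the last assertion.
\end{proof}

\subsection{A three-point maximum principle}
Fix $e$ and use coordinates $x=(x',t)$ with $t=x\cdot e$. Let $u$ be a $\kappa$-solution in $D$, let $P$ be a polynomial of degree at most two, and set $v:=u-P$. Let $f(x,p)$ be smooth on $D\times\R$, with $f_p=0$ for large $|p|$.

A \emph{triple} is a point $\omega=(x',t_1,t_0,t_2)$ with $t_1<t_0<t_2$ such that, writing $x_i=(x',t_i)$, the segment $[x_1,x_2]$ lies in $D$. On this segment consider the problem
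\begin{equation}\label{eq:ode}
\varphi_{tt}=f(x,\varphi_t),\qquad\varphi(x_1)=b_1,\quad\varphi(x_2)=b_2.
\end{equation}
This is a first order equation for $\varphi_t$. The derivative of $\varphi_t$ with respect to its initial value is $\exp\int f_p$, which lies between two positive constants. Hence \eqref{eq:ode} has a unique solution, and it depends smoothly on the data. Write $\varphi(x_0)=\Theta(\omega,b_1,b_2)$. The functions $z_i:=\p\varphi/\p b_i$ solve $z''=f_pz'$, so they are strictly monotone. Thus $\p_{b_1}\Theta$ and $\p_{b_2}\Theta$ are positive, and their sum is $1$.

Define
$$
\Phi(\omega):=\Theta\bigl(\omega,v(x_1),v(x_2)\bigr)-v(x_0).
$$
With $s_i:=|t_i-t_0|$ we have
\begin{equation}\label{eq:green}
\Phi(\omega)=\frac{s_2v(x_1)+s_1v(x_2)}{s_1+s_2}-v(x_0)-\int_{t_1}^{t_2}G(t)\,f(x,\varphi_t)\,dt.
\end{equation}
Here $G$ vanishes at $t_1$ and $t_2$, equals $s_1s_2/(s_1+s_2)$ at $t_0$, and is affine in between. Two consequences will be used. First, $\Phi\to0$ as $\min\{s_1,s_2\}\to0$, uniformly for segments in a compact set. Second, if $\Phi\le0$ for all triples and $f\le m$ on $B\times\R$ for a ball $B\subset D$, then $v_{ee}\le m$ in $B$.

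\begin{lemma}\label{lem:chord}
Let $L\in(0,\infty]$ be a bound for $|\nabla v|$ in $D$, with no condition on $v$ if $L=\infty$. Assume that $f>\max\{0,\kappa-P_{ee}\}$, and that
\begin{equation}\label{eq:bern}
\tr(aD_x^2f)+2\langle a\nabla_xf_p,\zeta\rangle+f_{pp}\langle a\zeta,\zeta\rangle<0
\end{equation}
whenever $x\in D$, $|p|\le L$, $a\in\A$ and $\zeta\cdot e=f(x,p)$. If $0<m<\sup\Phi$, then the segments of the triples with $\Phi\ge m$ are not all contained in one compact subset of $D$.
\end{lemma}

\begin{proof}
Suppose that they are. Then $\{\Phi\ge m\}$ is a compact set of triples.

\emph{Step 1: reduction to polynomials.} For triples whose segments lie in a slightly larger compact set, let
$$
\Phi_\delta(\omega):=\Theta\bigl(\omega,v^\delta(x_1),v^\delta(x_2)\bigr)-v_\delta(x_0).
$$
Since $\Phi_\delta\to\Phi$ uniformly, we can fix $\delta$ so that $\Phi_\delta$ has a local maximum at some triple $\bar\omega$. As $\p_{b_i}\Theta>0$, the function $\Phi_\delta$ is locally semiconvex.

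The three maps $\omega\mapsto x_i$ are linear and onto. By the theorems of Alexandrov and Jensen \cite[Appendix]{CIL}, there are therefore triples $\omega_j\to\bar\omega$ such that $v^\delta$ and $v_\delta$ are twice differentiable at the corresponding points, $\nabla\Phi_\delta(\omega_j)\to0$, and $D^2\Phi_\delta(\omega_j)\le o(1)I$. The matrices $D^2v^\delta(x_1)$, $D^2v^\delta(x_2)$ and $-D^2v_\delta(x_0)$ are bounded below. They enter $D^2\Phi_\delta$ with coefficients bounded away from zero, and the other terms of $D^2\Phi_\delta$ are bounded. Hence these matrices are bounded along the sequence.

Passing to a subsequence of the Taylor polynomials, we obtain quadratic polynomials $q_0,q_1,q_2$ with the following properties. For $i=1,2$, the matrix $D^2(q_i+P)$ is an upper matrix of $u$ and $|\nabla q_i(\bar x_i)|\le L$. The matrix $D^2(q_0+P)$ is a lower matrix of $u$. Finally, the function
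$$
\Psi(\omega):=\Theta\bigl(\omega,q_1(x_1),q_2(x_2)\bigr)-q_0(x_0)
$$
satisfies $\nabla\Psi(\bar\omega)=0$ and $D^2\Psi(\bar\omega)\le0$.

\emph{Step 2: one test function for the three points.} For $x'$ near $\bar x'$, let $\varphi^0(x',\cdot)$ solve the differential equation in \eqref{eq:ode} with $\varphi^0(x',\bar t_i)=q_i(x',\bar t_i)$, $i=1,2$. It extends as a smooth solution to a neighborhood of $[\bar x_1,\bar x_2]$. Set $r_i:=q_i-\varphi^0$. Since $\Theta(\omega,\varphi^0(x_1),\varphi^0(x_2))=\varphi^0(x_0)$, we can write
$$
\Psi(\omega)=\alpha_1(\omega)r_1(x_1)+\alpha_2(\omega)r_2(x_2)-r_0(x_0),
$$
where $\alpha_i$ is smooth and $\alpha_i(\bar\omega)=z_i(\bar t_0)>0$.

For $i=1,2$ the function $r_i$ vanishes on $\{t=\bar t_i\}$, so $\p_{t_i}\Psi(\bar\omega)=0$ gives $\nabla r_i(\bar x_i)=0$. Let $X_i$ be the quadratic form of $D^2r_i(\bar x_i)$. The inequality $D^2\Psi(\bar\omega)\le0$ now reads
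$$
z_1(\bar t_0)X_1(\xi',\tau_1)+z_2(\bar t_0)X_2(\xi',\tau_2)\le X_0(\xi',\tau_0)\qquad\forall\,\xi',\tau_0,\tau_1,\tau_2.
$$
Hence $Q_i(\xi'):=\sup_\tau X_i(\xi',\tau)$ is finite for $i=1,2$, and is therefore a quadratic form. Regarding $Q_i$ as a form on $\R^n$, we have
$$
Q_i\ge X_i\quad(i=1,2),\qquad z_1(\bar t_0)Q_1+z_2(\bar t_0)Q_2\le X_0.
$$
Let $\varphi(x',\cdot)$ solve the same differential equation with values $q_i(x',\bar t_i)+\frac12Q_i(x'-\bar x')$ at $\bar t_i$. On the segment $[\bar x_1,\bar x_2]$ we have $\varphi=\varphi^0$ and $D^2\varphi=D^2\varphi^0+z_1Q_1+z_2Q_2$. Thus $D^2\varphi(\bar x_i)\ge D^2q_i$ for $i=1,2$, and $D^2\varphi(\bar x_0)\le D^2q_0$.

Set $M(t):=D^2(\varphi+P)(\bar x',t)$. We have shown that $M(\bar t_1)$ and $M(\bar t_2)$ are upper matrices of $u$, and that $M(\bar t_0)$ is a lower matrix. Since $\langle M(t)e,e\rangle=f+P_{ee}>\kappa$, it follows that
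$$
F(M(\bar t_1))\ge0,\qquad F(M(\bar t_2))\ge0,\qquad F(M(\bar t_0))\le0.
$$

\emph{Step 3: conclusion.} Let $\tr(a\,\cdot)+c$ support $F$ at $M(\bar t_0)$, and put $g(t):=\tr(aM(t))+c$. Then $g(\bar t_0)\le0$, while $g(\bar t_1),g(\bar t_2)\ge0$. So $g$ attains its minimum over $[\bar t_1,\bar t_2]$ at an interior point.

On the segment $\varphi_t$ is increasing, and it equals $\p_tq_i$ at the endpoints. Hence $|\varphi_t|\le L$ there. Applying $\tr(aD^2\cdot)$ to the identity $\varphi_{tt}=f(x,\varphi_t)$, we find that $g''-f_pg'$ equals the left hand side of \eqref{eq:bern} with $\zeta=\nabla\varphi_t$. Thus $g''-f_pg'<0$, which is impossible at an interior minimum.
\end{proof}

\subsection{Bounds on the Hessian}
The first application is an explicit estimate in the uniformly elliptic case.

\begin{proposition}\label{prop:ue}
If $F$ is uniformly elliptic, every $\kappa$-solution is locally $C^{1,1}$. Moreover, if $u$ is a $\kappa$-solution in $B_1$ and $|\nabla(u-P)|\le L$ in $B_1$ for a polynomial $P$ of degree at most two, then
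$$
u_{ee}\le\max\{\kappa,P_{ee}\}+40L/\sqrt\nu\qquad\text{in }B_{1/2}.
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(ii), $-C\le F(D^2u)\le C$ in the viscosity sense. Hence $u$ is locally Lipschitz by Caffarelli's $C^{1,\alpha}$ estimate \cite[Theorem 8.3]{CC}, whose proof uses only these two inequalities. Using Lemma~\ref{lem:basic}(ii) again, it suffices to prove the displayed bound. We may assume $L>0$.

Let $h:\R\to[\frac12,2]$ be smooth, constant for large $|p|$, and equal to $2-p^2/L^2$ on $[-L,L]$. Take
$$
f(x,p):=(\kappa-P_{ee})_++A\,\eta(x)h(p),\qquad\eta:=(1-|x|^2)^{-2},\qquad A:=11L/\sqrt\nu.
$$
We have $|D^2\eta|\le24\eta^2$ and $|\nabla\eta|^2\le16\eta^3$. If $|p|\le L$ and $\zeta\cdot e=f$, then $|\zeta|\ge A\eta$. By the Cauchy-Schwarz inequality, the left hand side of \eqref{eq:bern} is at most
$$
A\Bigl(2|D^2\eta|+\frac{4|\nabla\eta|^2}{\eta}-\frac{\eta}{L^2}\langle a\zeta,\zeta\rangle\Bigr)\le A\bigl(112\eta^2-121\eta^3\bigr)<0.
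$$

Suppose $\Phi(\omega)\ge m>0$. By \eqref{eq:green}, $m+\int Gf\le2L\min\{s_1,s_2\}$. Hence $s_i\ge\sigma:=m/(2L)$, and $G\ge\sigma|t-t_i|/2$ within distance $\sigma$ of $t_i$. Setting $d_i:=1-|x_i|$, we obtain
$$
\int_0^\sigma\frac{s\,ds}{(d_i+s)^2}\le C(m,L,\nu),\qquad i=1,2.
$$
This bounds $d_1$ and $d_2$ from below, so the segments stay in a compact subset of $B_1$. Lemma~\ref{lem:chord} gives $\Phi\le0$. Since $A\eta h\le40L/\sqrt\nu$ in $B_{1/2}$, the result follows.
\end{proof}

For a $\kappa$-solution $u$ we introduce the upper semicontinuous functions
\begin{align*}
V_e(x)&:=\inf\{m\ge\kappa:\ u_{ee}\le m\text{ near }x\},\\
\Lambda(x)&:=\inf\{m\ge\kappa:\ D^2u\le mI\text{ near }x\},
\end{align*}
where the inequalities are in the sense of distributions. If $u\in C^{1,1}_{\rm loc}$, then $V_e(x)$ is continuous in $e$ and $\Lambda=\max_eV_e$. The next result holds for every $F$.

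\begin{proposition}\label{prop:sub}
If a smooth function $\psi$ touches $V_e$ from above at $x^0$, then $\sup_{a\in\A}\tr(aD^2\psi(x^0))\ge0$.
\end{proposition}

\begin{proof}
Let $x^0=0$. If $\psi(0)=\kappa$, then $\psi$ has a local minimum at $0$ and we are done. Suppose that $\psi(0)>\kappa$ and that the supremum is negative. Fix $r,\delta>0$ so small that, for all small $\e>0$, the function $f(x):=\psi(x)+\delta|x|^2-\e$ satisfies the assumptions of Lemma~\ref{lem:chord} in $B_r$, with $P=0$ and $L=\infty$. We may also assume $u_{ee}\le\psi$ in $B_r$. By continuity of $u$ this holds on each line, so
$$
\Phi\le\int G\,(\e-\delta|x|^2)\,dt.
$$
Suppose that an endpoint of the segment lies outside $B_{r/2}$. On the eighth of the segment adjacent to that endpoint we have $|x|\ge r/4$, and this part carries at least $1/64$ of $\int G$. So $\Phi\le0$ for such triples if $\e\le\delta r^2/1024$. By Lemma~\ref{lem:chord}, $\Phi\le0$ for all triples. Hence $V_e(0)\le\psi(0)-\e$, a contradiction.
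\end{proof}

\subsection{Proof of Theorem~\ref{thm:deg}(i)}
Let $Z$ be the compact set in the statement. Shrinking $D$, we may assume $u\in C(\overline D)$. Let $D\subset B_R$ and $d:=\operatorname{dist}(Z,\p D)$. We first show that $u_{ee}$ is bounded above.

Take $P=0$, $L=\infty$ and $f(x):=A(1+R^2-|x|^2)$, where $A>m$ and $Ad^2/32\ge1+\operatorname{osc}u$. Then \eqref{eq:bern} holds. Suppose that $m_*:=\sup\Phi>0$. There is $\sigma>0$ such that $s_1,s_2\ge\sigma$ whenever $\Phi\ge m_*/2$.

Consider such a triple whose segment has length at least $d/2$. At the midpoint $z$ we have $\varphi(z)\le u(z)-1$, and in particular $z\ne x_0$. Replace by $z$ the endpoint that lies on the same side of $x_0$ as $z$. This adds to $\varphi$ an affine function which vanishes at the other endpoint and is at least $1$ at $z$. So $\Phi$ increases by at least $\sigma/(2R)$.

It follows that triples with $\Phi$ close to $m_*$ have segments shorter than $d/2$. These segments meet $Z$, because $u_{ee}\le m<f$ outside $Z$. This contradicts Lemma~\ref{lem:chord}. Hence $\Phi\le0$ and $V_e$ is bounded.

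If $\sup V_e>m$, then for small $\e>0$ the function $V_e+\e|x|^2$ attains its maximum over $D$ at a point of $Z$. This contradicts Proposition~\ref{prop:sub}, since $\tr a=1$ for all $a\in\A$. \qed

\section{Continuity of the Hessian: the uniformly elliptic case}\label{sect:cont}

In this section $F$ is uniformly elliptic. We start with a small perturbation lemma in the style of Savin \cite{Sa}.

\begin{lemma}\label{lem:flat}
Let $P_0$ be a quadratic polynomial with $F(D^2P_0)=0$ and $\la_1(D^2P_0)>\kappa$, and let $R>0$. There are $\e,\alpha>0$ such that every $\kappa$-solution with $|D^2u|\le R$ and $|u-P_0|\le\e$ in $B_2$ belongs to $C^{2,\alpha}(B_{1/2})$.
\end{lemma}

\begin{proof}
Write $\la_1(D^2P_0)=\kappa+3\delta$. Let $\mathcal Q$ be the set of quadratic polynomials $P$ with $F(D^2P)=0$ and $|D^2P-D^2P_0|\le\delta$. We claim that, for $P\in\mathcal Q$, the function $u-P$ solves a.e. a linear equation $\tr(b(x)D^2(u-P))=0$ whose ellipticity constants depend only on $n,\nu,\delta,R$ and $P_0$.

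Let $W:=D^2(u-P)$ at a point of twice differentiability. If $\la_1(D^2u)>\kappa$, then $F(D^2P+W)=F(D^2P)$, and the claim at this point follows from uniform ellipticity. Otherwise $\la_n(W)\le-2\delta$, with some eigenvector $e$. Put $\tau:=\la_1(W)_+$ and $N:=D^2P+\tau I-\delta\,e\otimes e$. Then $N\ge D^2u$ and $\la_1(N)>\kappa$, so
$$
0\le F(N)\le\tau-\nu\delta.
$$
Thus the bounded matrix $W$ has an eigenvalue at most $-2\delta$ and another at least $\nu\delta$. This proves the claim.

Next we show that there are $r_0,\alpha\in(0,1)$, $C>0$ and $\e_0>0$ with the following property. Let $u$ be a $\kappa$-solution with $|D^2u|\le R$ and $|u-P|\le\e\le\e_0$ in $B_1$, where $P\in\mathcal Q$. Then there is a quadratic polynomial $P'$ such that
$$
F(D^2P')=0,\qquad\|P'-P\|_{C^2(B_1)}\le C\e,\qquad|u-P'|\le\e r_0^{2+\alpha}\ \text{ in }B_{r_0}.
$$
Suppose that this fails along sequences $u_j$, $P_j$ and $\e_j\to0$. By the claim and the Krylov-Safonov estimate, a subsequence of $(u_j-P_j)/\e_j$ converges locally uniformly to some $z$ with $|z|\le1$. We may also assume that $F_j(M):=F(D^2P_j+\e_jM)/\e_j$ converges to a concave operator $F_*$ with the same ellipticity constants.

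For a fixed test function $\psi$ we have $\la_1(D^2(P_j+\e_j\psi))>\kappa$ for large $j$. Hence $F_*(D^2z)=0$ in the viscosity sense. By the Evans-Krylov theorem \cite[Chapter 6]{CC}, we can choose $r_0,\alpha,C$, depending only on $n$ and $\nu$, so that the Taylor polynomial $Q$ of $z$ at $0$ satisfies $\|Q\|_{C^2(B_1)}\le C/2$ and $|z-Q|\le r_0^{2+\alpha}/2$ in $B_{r_0}$. Since $F_j(D^2Q)\to0$, the polynomials
$$
P_j':=P_j+\e_j\Bigl(Q-\tfrac12F_j(D^2Q)|x|^2\Bigr)
$$
give a contradiction for large $j$.

We now iterate this property at each point of $B_1$. The Hessians of the polynomials move by at most $C\e\sum_jr_0^{j\alpha}$, so the polynomials remain in $\mathcal Q$ if $\e$ is small. We obtain uniform pointwise $C^{2,\alpha}$ expansions, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:cont}
Let $F$ be uniformly elliptic and let $u$ be a $\kappa$-solution. Then $\Lambda$ is continuous and equals $\max\{\la_1(D^2u),\kappa\}$ a.e. In $\{\Lambda>\kappa\}$, $u$ is a $C^{2,\alpha}_{\rm loc}$ solution of $F(D^2u)=0$.
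\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ue}, $u\in C^{1,1}_{\rm loc}$. At a point where $\nabla u$ is differentiable, apply the same proposition on small balls, with $P$ the Taylor polynomial of $u$. After rescaling, $L\to0$ as the radius tends to zero. Hence
\begin{equation}\label{eq:ae}
V_e=\max\{u_{ee},\kappa\},\qquad\Lambda=\max\{\la_1(D^2u),\kappa\}\qquad\text{a.e.}
\end{equation}
Being upper semicontinuous and at least $\kappa$, the function $\Lambda$ is continuous at the points where it equals $\kappa$. It remains to show that $u$ is $C^{2,\alpha}$ near any other point, which we take to be the origin.

Choose $e$ with $V_e(0)=\Lambda(0)=:m>\kappa$. By Proposition~\ref{prop:sub}, the function $\sup_{B_{r}}V_e-V_e$ is a nonnegative supersolution of a Pucci equation in $B_r$. Its value at the origin tends to $0$ with $r$. The weak Harnack inequality \cite[Theorem 4.8]{CC}, which extends to lower semicontinuous supersolutions by inf-convolution, shows that $V_e(r\,\cdot)\to m$ in measure on every ball.

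By \eqref{eq:ae}, a subsequence of the rescalings $r^{-2}(u(rx)-u(0)-r\nabla u(0)\cdot x)$ converges locally uniformly to a $\kappa$-solution $P_0$ in $\R^n$, with bounded Hessian and $\p_{ee}P_0\equiv m$. As $m>\kappa$, we have $F(D^2P_0)=0$ a.e., and thus in the viscosity sense. The Evans-Krylov estimate on large balls shows that $P_0$ is a quadratic polynomial. We conclude by applying Lemma~\ref{lem:flat} to a rescaling close to $P_0$.
\end{proof}

\section{Approximation}\label{sect:approx}

We return to degenerate operators and assume \eqref{eq:l0}. Let $\chi_\e$ be a rotation invariant mollifier on symmetric matrices, supported in $\{|M|\le\e\}$. For $0<\e<1$ set
$$
F_\e:=(1-\e)(F*\chi_\e+\e)+\e\ell_0.
$$
This operator is smooth and uniformly elliptic, it satisfies (H0)-(H2), and
\begin{equation}\label{eq:Fe}
F\le F_\e\le(1-\e)F+\e\ell_0+2\e.
\end{equation}
When $F$ is rotation invariant we take $a_0=I/n$, so that $F_\e$ is rotation invariant too.

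\begin{proposition}\label{prop:approx}
Let $u$ be a $\kappa$-solution for $F$ in $D$, and let $D'\Subset D$ be open and convex. There are $\kappa$-solutions $v_\e$ for $F_\e$ in $D'$ such that $u\le v_\e\le\sup_{D'}u$ and $v_\e\to u$ uniformly. Moreover, for $U\Subset D'$,
$$
\|v_\e\|_{C^{0,1/2}(U)}\le C(U,D')\,\|u\|_{C^{0,1/2}(D')}.
$$
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the family of continuous $\kappa$-supersolutions for $F_\e$ in $D'$ which lie above $u$, and let $v_\e:=\inf\mathcal V$. Since $\kappa\ge0$, the constant $\sup_{D'}u$ belongs to $\mathcal V$.

\emph{Continuity.} Let $\varpi$ be a modulus of continuity of $u$ in $D'$, and let $d:=\operatorname{diam}D'$. If $v\in\mathcal V$, $z\in D'$ and $0<h\le1/2$, then the function
$$
x\mapsto(1-h)^{-2}v\bigl(x+h(z-x)\bigr)+\varpi(hd)+Ch\|u\|_{L^\infty(D')}
$$
also belongs to $\mathcal V$, for a numerical constant $C$. Taking the infimum over $v$ and enlarging $C$, we get
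$$
v_\e(x)\le v_\e\bigl(x+h(z-x)\bigr)+\varpi(hd)+Ch\|u\|_{L^\infty(D')}.
$$
If $\operatorname{dist}(x,\p D')>r$ and $0<|y-x|\le r/2$, we can write $y=x+h(z-x)$ with $h=|y-x|/r$ and $z\in D'$. This gives the continuity of $v_\e$ and the H\"older bound. In particular $v_\e\in\mathcal V$.

\emph{The subsolution property.} Suppose that $\varphi$ touches $v_\e$ from above at $x^0$, with $\la_1(D^2\varphi(x^0))>\kappa$ and $F_\e(D^2\varphi(x^0))<0$. Since $F\le F_\e$, the function $\varphi$ cannot touch $u$ at $x^0$. So $v_\e(x^0)>u(x^0)$. For small $r$ and $\delta$, replace $v_\e$ in $B_r(x^0)$ by
$$
\min\bigl\{v_\e,\ \varphi+\delta(|x-x^0|^2-r^2/2)\bigr\}.
$$
The result belongs to $\mathcal V$ and is smaller than $v_\e$ at $x^0$, a contradiction.

\emph{Convergence.} Let $D'\subset B_R$, and set
$$
\bar u:=u_\delta+\sup_{D'}(u-u_\delta)+\tfrac\delta2(R^2-|x|^2)\ge u.
$$
A lower matrix $Y$ of $\bar u$ satisfies $Y\le I/\delta$. If $\la_1(Y)>\kappa$ it also satisfies $F(Y)\le-\delta$. By \eqref{eq:Fe}, $\bar u\in\mathcal V$ when $\e$ is small depending on $\delta$. Since $\bar u\to u$ uniformly as $\delta\to0$, the proof is complete.
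\end{proof}

Propositions~\ref{prop:ue} and~\ref{prop:cont} apply to $v=v_\e$. Thus $v\in C^{1,1}_{\rm loc}(D')$, and the associated function $\Lambda$ is continuous. By Schauder theory, $v$ is a smooth solution of $F_\e(D^2v)=0$ in $\{\Lambda>\kappa\}$. In this open set we write $a:=DF_\e(D^2v)$ and $\Lin:=a_{ij}\p_{ij}$. Differentiating the equation gives
\begin{equation}\label{eq:lin}
\Lin v_e=0,\qquad\Lin v_{ee}\ge0,\qquad\Lin|\nabla v|^2=2\tr\bigl(a(D^2v)^2\bigr).
\end{equation}
It remains to find estimates which do not depend on $\e$.

\section{Rotation invariant operators}\label{sect:rot}

In this section $F$ is rotation invariant, and nothing is assumed on $T$.

\subsection{H\"older continuity}
We use the method of Ishii and Lions \cite{IL}.

\begin{lemma}\label{lem:holder}
If $u$ is a $\kappa$-solution in $B_1$ and $|u|\le N_0$, then $\|u\|_{C^{0,1/2}(B_{1/2})}\le C(F,\kappa,N_0)$.
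\end{lemma}

\begin{proof}
It is enough to find $A=A(F,\kappa,N_0)$ such that, for all $z\in B_{1/2}$,
$$
u(x)-u(y)-A|x-y|^{1/2}-32N_0|x-z|^2\le0\quad\text{on }\overline B_{1/4}(z)\times\overline B_{1/3}(z).
$$
Otherwise there are $u_j$, $z_j$ and $A_j\to\infty$ for which the maximum is positive. For large $j$ it is attained at an interior point $(x_j,y_j)$ with $x_j\ne y_j$. Set $\mu_j:=A_j|x_j-y_j|^{-3/2}\to\infty$. We may assume that $(x_j-y_j)/|x_j-y_j|\to e$.

Apply \cite[Theorem 3.2]{CIL} with parameter $1/\mu_j$. It gives an upper matrix $X_j$ and a lower matrix $Y_j$ of $u_j$, both of size $O(\mu_j)$. Along a subsequence $X_j/\mu_j\to X$ and $Y_j/\mu_j\to Y$, and
\begin{equation}\label{eq:IL}
\langle X\xi,\xi\rangle-\langle Y\zeta,\zeta\rangle\le\langle H(\xi-\zeta),\xi-\zeta\rangle\quad\forall\,\xi,\zeta,\qquad H:=I-\tfrac98\,e\otimes e.
\end{equation}
Here $H=H_0+2H_0^2$, where $H_0$ is the Hessian of $|x|^{1/2}$ at $e$. In particular $X\le Y$ and $\langle Xe,e\rangle<0<\langle Ye,e\rangle$. So $|X_j|\to\infty$ and $\la_1(Y_j)\to\infty$. By Lemma~\ref{lem:basic}(ii), $F(X_j)\ge0\ge F(Y_j)$ for large $j$.

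The limit $F_\infty(M):=\lim_{\mu\to\infty}F(\mu M)/\mu$ exists locally uniformly. It is rotation invariant and positively homogeneous, and it satisfies (H0)-(H2). If $\tr(a\,\cdot)$ supports $F_\infty$ at $Y$, then
$$
0\le F_\infty(X)\le\tr(aX)\le\tr(aY)=F_\infty(Y)\le0.
$$
Hence $Y-X$ vanishes on the range of $a$. Also, for all orthogonal $O$,
$$
\tr(aOXO^T)\ge F_\infty(X)=\tr(aX)=0.
$$
Differentiating at $O=I$ shows that $a$ and $X$ commute. Let $a_i$ and $\beta_i$ be their eigenvalues in a common eigenbasis. Taking for $O$ a transposition gives $(a_i-a_l)(\beta_i-\beta_l)\le0$. Since $\sum a_i\beta_i=0$, there is $i$ with $a_i>0$ and $\beta_i\ge0$. Therefore $X\ge0$ on $\ker a$.

Write $e=e'+e''$, with $e'$ in the range of $a$ and $e''\in\ker a$. Choosing $\xi=e''+e'/2$ and $\zeta=-e'/2$ in \eqref{eq:IL}, we obtain $0\le\langle Xe'',e''\rangle\le-1/8$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deg}(ii)}\label{sect:Pog}
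Shrinking $D$, we may assume that $u$ is bounded. We may also assume $\sigma\le1$. Choose a convex open set $D'$ with $U\Subset D'\Subset D$, and let $v=v_\e$ be as in Proposition~\ref{prop:approx}. By Lemma~\ref{lem:holder} and a covering argument, $\|v\|_{C^{0,1/2}(U)}\le C$. Here and below the constants do not depend on $\e$. Note that $w\le u\le v$ on $\p U$. For $t\ge0$ set
$$
U_t:=\{x\in U:\ w-v>t\},\qquad L(t):=1+\sup_U|\nabla w|+\sup_{U_t}|\nabla v|<\infty,
$$
with $\sup\emptyset=0$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:Pog}
(w-v-t)^4\Lambda\le CL(t)^2\qquad\text{in }U_t.
\end{equation}
Put $\rho:=w-v-t$, $L:=L(t)$ and $A:=1/(4L^2)$. The continuous function $\rho^4\Lambda\exp(A|\nabla v|^2/2)$ vanishes on $\p U_t$, so it attains its maximum at some $x^0\in U_t$. It suffices to show that $\rho\Lambda\le CL^2$ at $x^0$. This is clear if $\Lambda(x^0)=\kappa$.

Otherwise $v$ is smooth near $x^0$. Choose coordinates in which $D^2v(x^0)$ is diagonal, with entries $\la_1\ge\dots\ge\la_n$. Then $a$ is diagonal at $x^0$, with entries $0<a_1\le\dots\le a_n$, and $a_j=a_1$ if $\la_j=\la_1$. The formula for the second derivatives of a concave function of the eigenvalues (see for instance \cite[Section 4]{Sz}) gives
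$$
\Lin v_{11}\ge2\sum_{j:\,\la_j<\la_1}\frac{a_j-a_1}{\la_1-\la_j}\,v_{11j}^2\ge\frac3{2\la_1}\sum_{j\in J}a_jv_{11j}^2,
$$
where $J:=\{j:\ a_j\ge7a_1,\ \la_j\ge-\la_1/7\}$. By concavity and \eqref{eq:Fe},
$$
0\le F_\e(D^2w+\tau\,e_1\otimes e_1)\le\Lin\rho+\tau a_1.
$$
The function $\log v_{11}+4\log\rho+A|\nabla v|^2/2$ has a local maximum at $x^0$. Set $q_j:=v_{11j}/\la_1$ and $b_j:=\rho_j/\rho$. Then $q_j+4b_j+A\la_jv_j=0$ and, using \eqref{eq:lin},
\begin{equation}\label{eq:second}
0\ge\frac32\sum_{j\in J}a_jq_j^2+\sum_{j=1}^na_j\bigl(A\la_j^2-q_j^2-4b_j^2\bigr)-\frac{4\tau a_1}\rho.
\end{equation}

Observe that $(A\la_jv_j)^2\le A\la_j^2/4$. For $j\in J$ we use $4b_j^2\le q_j^2/2+A\la_j^2/8$, which shows that the total contribution of $j$ to \eqref{eq:second} is nonnegative. For $j\notin J$ we use $q_j^2\le32b_j^2+A\la_j^2/2$, which shows that the contribution is at least
$$
a_j\Bigl(\frac{\la_j^2}{8L^2}-\frac{36L^2}{\rho^2}\Bigr).
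$$
We may assume $\rho\la_1\ge120L^2$. Then this quantity is nonnegative when $\la_j<-\la_1/7$. The remaining indices satisfy $a_j<7a_1$, and they include $j=1$. Dividing \eqref{eq:second} by $a_1$, we obtain
$$
\frac{\la_1^2}{8L^2}\le\frac{252\,nL^2}{\rho^2}+\frac{4\tau}\rho.
$$
Hence $\rho\la_1\le CL^2$, and \eqref{eq:Pog} follows.

\emph{Step 2.} We now bound $L(t)$. Let $0\le t<t+s\le1$ and $x\in U_{t+s}$. By the H\"older bound, $\overline B_r(x)\subset U_{t+s/2}$ for $r\le c_1s^2$, with $c_1>0$. In this ball $D^2v\le Cs^{-4}L(t)^2I$, by \eqref{eq:Pog}. Moving from $x$ a distance $r$ in the direction of $-\nabla v(x)$, we get
$$
|\nabla v(x)|\le Cr^{-1/2}+Cs^{-4}L(t)^2r.
$$
Take $r=c_2s^4/L(t)$ with $c_2$ small. The right hand side is then at most $Cs^{-2}L(t)^{1/2}+L(t)/4$. Therefore
$$
L(t+s)\le\tfrac12L(t)+Cs^{-4}.
$$
We iterate along $t_j:=\theta^j\sigma/2$, where $1/2<\theta^4<1$. Since $L(t_j)\le L(0)<\infty$, this gives $L(\sigma/2)\le C$. By \eqref{eq:Pog}, $D^2v_\e\le CI$ in $U_\sigma$. We conclude by letting $\e\to0$ and using Lemma~\ref{lem:basic}(ii). \qed

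\begin{proof}[Proof of Corollary~\ref{cor:sigma}]
Let $F$ be the operator associated with the convex set $\{M\in\Gamma_k:\sigma_k(M)\ge1\}$. For $M\in\Gamma_k$ we have $D\sigma_k(M)>0$ and
$$
\sigma_k(M+t\,e\otimes e)=\sigma_k(M)+t\langle D\sigma_k(M)e,e\rangle.
$$
So $F(M+t\,e\otimes e)\ge0$ for large $t$, uniformly in $e$ and for $M$ in a compact subset of $\Gamma_k$. If $N\ge M$, then $N\ge M+\la_1(N-M)\,e\otimes e$ for some $e$. Hence $\kappa(F,\K)<\infty$. Now apply Theorem~\ref{thm:deg}(ii) with $w=\ell+\delta(|x|^2-R^2)$, where $U\subset B_R$ and $\delta>0$ is arbitrary. If $u$ is strictly convex, take for $\ell$ a supporting affine function plus a small positive constant.
\end{proof}

\begin{remark}\label{rem:ex}
Theorem~\ref{thm:deg}(ii) fails without rotation invariance. In the plane, let
$$
F(M):=\min\{M_{11},\tfrac12\tr M\},\qquad u:=\operatorname{Re}(x_1+i|x_2|)^{5/2}.
$$
Away from the half-line $\{x_1\le0,\ x_2=0\}$, the function $u$ is harmonic and $u_{11}\ge0$. On the open half-line $u$ vanishes and has a convex corner, and $u=o(|x|^2)$ at the origin. So $u$ is a viscosity solution of $F(D^2u)=0$ which is not $C^1$ in any neighborhood of $0$. On the other hand, for $A$ large, $w:=\frac14+\frac12x_1-Ax_2^2$ satisfies the assumptions with $U=B_1$ and $\tau=2A$, and $w(0)>u(0)$.
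\end{remark}

\section{Proof of Theorems~\ref{thm:C11} and~\ref{thm:cont}}\label{sect:final}

Throughout this section $N_0:=1+\|u\|_{L^\infty(B_1)}$.

\subsection{Theorem~\ref{thm:C11}: case (a)}
Given $z\in B_{1/2}$, apply Theorem~\ref{thm:deg}(ii) with
$$
U=B_{1/4}(z),\qquad w=N_0-32N_0|x-z|^2,\qquad\tau=T(64N_0).
$$
Since $w=-N_0\le u$ on $\p U$ and $w(z)-u(z)\ge1$, we obtain a bound for $|D^2u|$ near $z$ which does not depend on $z$.

\subsection{Theorem~\ref{thm:C11}: case (b)}
The integral condition enters only through the choice of a weight.

\begin{lemma}\label{lem:weight}
Assume (b), and let $C_1\ge1$ and $0<R\le1$. There are $C_2>0$ and $y\in C^2(B_R)$, with $y\to+\infty$ at $\p B_R$, such that
$$
S\bigl(1+T(C_1S)\bigr)\le C_2\exp(2y)\quad\text{in }B_R,\qquad S:=1+|\nabla y|^2+|D^2y|.
$$
\end{lemma}

\begin{proof}
For $t>0$ let
$$
\mu(t):=\log t+\int_1^2\log\Bigl(1+T\bigl(9C_1(1+r^2t^2)\bigr)\Bigr)\,dr.
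$$
Then $\mu\in C^1$ and $t\mu'(t)\ge1$. By (b), $\int_1^\infty\mu(t)t^{-2}\,dt<\infty$, and an integration by parts gives $\int_1^\infty\mu'(t)t^{-1}\,dt<\infty$. So the relation $d=\int_{t(d)}^\infty\mu'(r)r^{-1}\,dr$ defines a decreasing bijection $t(d)$ of $(0,\infty)$. The function $Y(d):=\mu(t(d))$ satisfies $Y'=-t$ and $0<Y''=t/\mu'(t)\le t^2$.

Let $y(x):=Y(R^2-|x|^2)$. With $t=t(R^2-|x|^2)\ge t(1)>0$, we have
$$
S\le9(1+t^2),\qquad\exp(2y)\ge t^2\Bigl(1+T\bigl(9C_1(1+t^2)\bigr)\Bigr).
$$
This proves the lemma.
\end{proof}

Let $v=v_\e$ be given by Proposition~\ref{prop:approx} with $D'=B_{7/8}$. The constants below do not depend on $\e$. At a point of $\{\Lambda>\kappa\}$ write $M:=D^2v$ and $c:=-\tr(aM)$. The affine function $\tr(a\,\cdot)+c$ lies above $F_\e$, hence above $F$. So \eqref{eq:support} applies to $(a,c)$.

\emph{The gradient bound.} Let $g(r):=-\frac13\log(r+2N_0)$. On $[-N_0,N_0]$ we have $g''=3(g')^2$ and $1/(9N_0)\le-g'\le1$. Take $y$ from Lemma~\ref{lem:weight} with $R=3/4$ and $C_1=19N_0$. Let $x^0$ be a maximum point of $|\nabla v|\exp(g(v)-y)$. We may assume $\nabla v(x^0)\ne0$, and we let $e$ be its direction.

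If $\Lambda(x^0)=\kappa$, then $|\nabla v(x^0-te)|\ge|\nabla v(x^0)|-(\kappa+1)t$ for small $t>0$. Maximality gives, at $x^0$,
$$
|g'||\nabla v|\le|\nabla y|+(\kappa+1)/|\nabla v|,
$$
and so $|\nabla v|^2\le CS$.

If $\Lambda(x^0)>\kappa$, the $C^2$ function $\log v_e+g(v)-y$ has a local maximum at $x^0$. There $\nabla\log v_e=\nabla y-g'\nabla v$. By \eqref{eq:lin} and $\Lin v=-c$,
$$
0\ge\bigl(g''-2(g')^2\bigr)\langle a\nabla v,\nabla v\rangle+|g'|c-2S.
$$
Since $c\ge F(0)$, this yields $c+1\le C_1S$ and $\langle a\nabla v,\nabla v\rangle\le CS$. By \eqref{eq:support}, $|\nabla v|^2\le CS\,T(C_1S)$.

In both cases Lemma~\ref{lem:weight} bounds the maximum. Hence $|\nabla v|\le L$ in $B_{2/3}$, with $L\ge1$ independent of $\e$.

\emph{The Hessian bound.} Let $h(r):=-\frac12\log(2L^2-r)$. On $[0,L^2]$ we have $h''=2(h')^2$ and $h'\ge1/(4L^2)$. Now take $y$ from Lemma~\ref{lem:weight} with $R=2/3$ and $C_1=2L+1$. Let $x^0$ be a maximum point of the continuous function $\Lambda\exp(h(|\nabla v|^2)-y)$.

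If $\Lambda(x^0)=\kappa$, the maximum is bounded. Otherwise choose $e$ with $v_{ee}(x^0)=\Lambda(x^0)$. Then $\log v_{ee}+h(|\nabla v|^2)-y$ has a local maximum at $x^0$. Writing $\xi:=\nabla|\nabla v|^2$, we have $\nabla\log v_{ee}=\nabla y-h'\xi$ there, and \eqref{eq:lin} gives
$$
0\ge\bigl(h''-2(h')^2\bigr)\langle a\xi,\xi\rangle+2h'\tr(aM^2)-2S.
$$
Hence $c^2\le\tr(aM^2)\le4L^2S$, and in particular $c+1\le C_1S$. By \eqref{eq:support},
$$
|M|^2\le4L^2S\,T(C_1S),
$$
so Lemma~\ref{lem:weight} bounds the maximum again.

We have proved that $D^2v_\e\le CI$ in $B_{1/2}$. The estimate for $u$ follows by letting $\e\to0$ and using Lemma~\ref{lem:basic}(ii).

\subsection{Theorem~\ref{thm:C11}: the converse}
Suppose that $T(s)=\infty$. For every $t>2$ there is a unit vector $e_t$ such that $b_t:=F(t\,e_t\otimes e_t)$ lies in $[F(0),s)$. Define
$$
u_t(x):=-\tfrac12b_t|x|^2+g_t(x\cdot e_t),\qquad g_t''=t\chi_{(0,1/t)},\quad g_t(0)=g_t'(0)=0.
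$$
By (H0), $F(D^2u_t)=0$ in $\Omega:=\{0<x\cdot e_t<1/t\}$. Outside $\Omega$ we have $|D^2u_t|\le K:=|s|+|F(0)|$ a.e. The functions $u_t$ are bounded in $C^1(B_1)$, while $\la_1(D^2u_t)\ge t-K$ in $\Omega$. This completes the proof of Theorem~\ref{thm:C11}. \qed

\subsection{Proof of Theorem~\ref{thm:cont}}
Fix a ball $B\Subset B_1$. By Theorem~\ref{thm:C11}, $|D^2u|\le R$ in $B$ for some $R$. Let $\tilde F$ be the infimum of the affine functions which support $F$ at matrices with $|M|\le R$. Their constant terms are at most $F(0)+2R$, so $\tilde F$ is uniformly elliptic by \eqref{eq:support}. It satisfies (H0)-(H2) and $\tilde F\ge F$, with equality on $\{|M|\le R\}$.

Since $\tilde F\ge F$, the function $u$ is a $\kappa$-subsolution for $\tilde F$ in $B$. Moreover $\tilde F(D^2u)=0$ a.e. in $B\cap\{\la_1(D^2u)>\kappa\}$. As in Lemma~\ref{lem:basic}(i), this implies that $u$ is a $\kappa$-supersolution for $\tilde F$. The first two assertions now follow from Proposition~\ref{prop:cont}. Inequality \eqref{eq:explicit} is Proposition~\ref{prop:ue} with $P=0$.

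To prove optimality, let $\kappa$ be given by \eqref{eq:kappa} and consider
$$
u(x):=-\tfrac12K|x|^2+\tfrac12(\kappa+K)(x\cdot e)_+^2.
$$
If $\kappa=K$, this solves \eqref{eq:main} with $\Omega=\emptyset$, for any $e$. If $\kappa>K$, then $\kappa+K=T(K)>0$, and by the minimality of $T(K)$ we can choose $e$ with $F(T(K)\,e\otimes e)=K$. Then $u$ solves \eqref{eq:main} with $\Omega=\{x\cdot e>0\}$. In both cases $\la_1(D^2u)$ jumps from $-K$ to $\kappa$ across $\{x\cdot e=0\}$. Hence $\max\{\la_1(D^2u),\kappa'\}$ is discontinuous for every $\kappa'<\kappa$. \qed

\end{document}
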